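# Rings in the Wigner function of a single eigenstate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ring picture of Wigner scars has been derived only for averages over many levels. We derive it for individual eigenstates, with error bounds and with no assumption on the global dynamics. Where a periodic orbit runs along a convex part of the energy shell, the Wigner function of every eigenstate, in a collar of the central surface, is a sum of Airy ring patterns weighted by transverse populations. For a hyperbolic orbit, the part of largest possible order is a single ring pattern with a single weight. With two degrees of freedom this weight is at most one third of that of an oscillator state, and the bound is attained. On a mirror plane all the terms carry the sign of the parity. Even an unscarred random wave then shows about $\hbar^{-1/4}$ rings of universal shape, and this exponent is sharp. For the Nelson Hamiltonian the theory applies precisely to the arc $q_2<0.05$, where regular rings had been found numerically.

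---

Heller [1] discovered scars in individual eigenfunctions, but the semiclassical theories of scars [2,3] describe sums over many levels. This gap persists in phase space. Toscano, de Aguiar and Ozorio de Almeida [4] predicted that a periodic orbit imprints concentric rings on its *central surface*, the locus of the centres of its chords. Their argument concerns the spectral average of the Wigner function. Yet their computations for the Nelson Hamiltonian showed rings in individual states. These rings were regular on only half of the surface, their phase changed from state to state, and one state carried an exceptionally strong pattern. They left the variation of the weight as an open problem.

Later work has not closed the gap. Rivas and Ozorio de Almeida [5] obtained the pattern transverse to the orbit for spectral averages in maps. Hanin and Zelditch [6] proved the chord formula and Berry's Airy law [3] for smooth energy windows of width $\hbar$. They also asked whether individual Wigner functions are nonnegative near the shell. Rings in smoothed sections of single chaotic states were studied numerically in [7].

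Here we give a formula for the rings of every eigenstate, (A) below. From it we obtain the shape, the weight and the maximal strength of an individual scar (B), and the number of rings in a typical state (C). As in Bogomolny's method [8], the state is read off on a surface of section.

Let $H$ be a smooth Hamiltonian with $d$ degrees of freedom and a compact energy shell, quantized by Weyl's rule. Our states are confined near the shell up to $O(\hbar^\infty)$, so we may take $H$ constant at large distances. The Wigner function is $W(x)=(\pi\hbar)^{-d}\langle\psi|\hat R_x|\psi\rangle$, where $\hat R_x$ is the reflection through $x$ [9].

Let $x_\theta$ be a periodic orbit of energy $E$ and primitive period $T$, parametrized by the time $\theta$. We call $x_\theta$ *exposed* if it is not the centre of a chord of the shell and the Hessian $H''$ is positive definite on the tangent space of the shell. Every point of a convex shell with positive curvature is exposed. All estimates below are uniform on a compact connected arc of exposed points, and for $E$ in a small interval.

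At such a point put $a=\dot x\cdot H''\dot x$ and

$$\eta=\nabla H\cdot(X-x_\theta),\qquad \tau=a^{-1}\,\dot x\cdot H''(X-x_\theta).$$

This is a canonical pair, with axes along $\dot x$ and $\mathbf e=-\ddot x/a$. Complete it with linear canonical coordinates $z$ on the section $\tau=\eta=0$. Then

$$H=E+\eta+\tfrac12a\tau^2+Q(z)+\big[\eta\Lambda(z)+C(\tau,z)\big]+\dots \tag{1}$$

Here $Q$ is a positive definite quadratic form, $\Lambda$ is linear and $C$ is cubic. The omitted terms have order at least four if $\eta$ counts as order two. The oscillator $\hat Q$ has eigenstates $|k\rangle$, with eigenvalues $Q_k$ and parities $(-1)^{|k|}$ under the reflection $\hat P$ of $z$.

The chord from $x_{\theta-t}$ to $x_{\theta+t}$ has its centre at $x=x_\theta+\sigma\mathbf e+O(\sigma^2)$, where $\sigma=-at^2/2$. Thus $(\theta,\sigma)$ parametrize a collar of the central surface, and $-\sigma$ is the depth in energy. We also allow $\sigma>0$, and we set

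$$\Delta=\tfrac12(a\hbar^2)^{1/3},\qquad s=\sigma/\Delta .$$

By the *mirror case* we mean that $H$ is invariant under a linear canonical involution, that its fixed set is a plane containing the orbit, and that $\psi$ has parity $\varsigma=\pm1$. The plane is then $z=0$ and the involution is $\hat P$. Moreover $\Lambda=0$ and $C=c_3\tau^3+\tau Q'(z)$, with $Q'$ quadratic. In this case we take $x=x_\theta+\sigma\mathbf e$ exactly.

We admit any normalized state with $\|(\hat H-E)^j\psi\|\le C_j\hbar^j$ for all $j$, which includes the eigenstates. Fix a depth $\delta$ and put $\rho=\sqrt\delta$ and $L=\delta/\hbar^{2/3}$. Let $\rho J$ be the sum of the Husimi probabilities of $\psi$ and of $\psi'=(\hat H-E)\psi/\hbar$ in a ball of radius $C\rho$ about $x_\theta$. So $J$ measures the flux past this point.

Throughout, $\nu>0$ is small and errors $O(\hbar^\infty)$ are omitted. The symbol $O^*(B)$ means $O(\hbar^{-\nu'}B)$ for every $\nu'>0$. We use the standard Weyl calculus [10], including ellipticity, functions of operators and Egorov's theorem for bounded times. For symbols varying on a scale $r\gg\hbar^{1/2}$, the Weyl and Husimi averages agree to relative order $\hbar/r^2$. Remainders are controlled by the probability near the support of the symbol.

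**(A)** *Put $\varepsilon=\delta^2/\hbar$ in general, and $\varepsilon=\delta^{1/2}+\delta^{5/2}/\hbar$ in the mirror case. Suppose $\delta\ge\hbar^{2/3-\nu}$ and $\varepsilon\le1$. There is a transverse state $u$, linear in $\psi$ and with $\|u\|^2\le CJ$, such that for all $|\sigma|\le\delta$*

$$(\pi\hbar)^{d-1}\Delta\,W(x)=\sum_k(-1)^{|k|}\,|\langle k|u\rangle|^2\,\mathrm{Ai}\!\left(s+\frac{Q_k}{\Delta}\right)+O^*\!\left(\varepsilon L^{-1/4}J\right). \tag{2}$$

*In the mirror case only the terms with $(-1)^{|k|}=\varsigma$ occur.*

The terms have total size $L^{-1/4}J$ away from their turning points, so $\varepsilon$ is a relative error. It is small in a collar containing nearly $\hbar^{-1/4}$ fringes, or nearly $\hbar^{-2/5}$ in the mirror case.

To prove (2), rescale $\tau=\rho t$, $\eta=\rho^2\zeta$ and $z=\rho w$. The Planck constant becomes $h=\hbar/\rho^3=L^{-3/2}$ for $(t,\zeta)$ and $\rho h$ for $w$. The symbol $K=(H-E)/\rho^2$ obeys bounds independent of $\rho$.

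We first localize. Near $x_\theta$, but outside a box $|t|,|\zeta|,|w|\le C_0$, the expansion (1) gives

$$|H-E|+|H\circ R_x-E|\ge c\,(|\eta|+\tau^2+|z|^2).$$

Farther away, the shell and its reflection are disjoint because $x_\theta$ is exposed. Cover the exterior of the box by $O(|\ln\hbar|)$ dyadic layers, and rescale each by its own size. Split each layer into a piece where $H-E$ is elliptic and a piece where $H\circ R_x-E$ is elliptic. A cutoff to the first piece annihilates $\psi$, and a cutoff to the second annihilates $\hat R_x\psi$. Hence only the box contributes to $W(x)$.

We may therefore replace $\psi$ by

$$\phi=\mathrm{Op}\big(\chi_1(t)\chi_2(\zeta)\big)\,\chi_3(\hat Q)\,\psi$$

and insert an even cutoff $\beta(t)$. All four cutoffs equal one near the box. We choose $\chi_1=1$ near the support of $\beta$, and $\chi_2=1$ near the part of the shell where $\chi_1\chi_3\neq0$. Regarding $\phi(t)$ as a transverse state that depends on $t$, we have

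$$\langle\psi|\hat R_x|\psi\rangle=\int\beta(t)\,e^{-2i\sigma t/\delta h}\,\langle\hat P\phi(-t)|\phi(t)\rangle\,dt . \tag{3}$$

Here $x$ lies on the $\eta$ axis. The displacement $O(\sigma^2)$ onto the central surface multiplies $\hat R_x$ by a translation that equals $1+O(\rho^5/\hbar)$ on $\phi$. This is within the error found below.

Next we solve for $\phi(t)$. On the support of $\beta$, the $L^2$ norm of $\hat K\phi$ is $O(\rho h)\sqrt{\rho J}$. Indeed, $\hat K\psi=\rho h\psi'$ and commutators with $\chi_3$ carry a factor $\rho h$. The derivatives of $\chi_1$ vanish there, and those of $\chi_2$ are supported off the shell. Writing $D_t=-i\partial_t$, we obtain from (1)

$$\big(hD_t+\tfrac12at^2+\hat Q\big)\,G\phi=O(h\varepsilon)\sqrt{\rho J}. \tag{4}$$

In general $G=1$, and the bracket in (1) belongs to the error, since $h\varepsilon=\rho$. In the mirror case the bracket is removed by

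$$G(t)=\exp\!\Big[\frac{i\rho}{h}\Big(\tfrac14c_3t^4+\tfrac12t^2\hat Q'\Big)\Big].$$

Conjugation by $G$ changes $\hat Q$ only by a quadratic operator of size $O(\rho^2)$, so (4) holds with $h\varepsilon=\rho h+\rho^2$. Since $G$ is unitary, even in $t$ and commutes with $\hat P$, it drops out of (3).

Put $G\phi(t)=U(t)v(t)$, with $U(t)=\exp[-i(at^3/6+t\hat Q)/h]$. By (4),

$$\|\partial_tv\|_{L^2}\le C\varepsilon\sqrt{\rho J},\qquad \sup_t\|v(t)\|\le C\sqrt{\rho J}. \tag{5}$$

We define $u=\rho^{-1/2}v(0)$. The integral (3) becomes $\int\langle v(-t)|Y(t)|v(t)\rangle\,dt$, where

$$Y(t)=\beta(t)\,\hat P\exp\Big\{-\frac ih\Big[\tfrac13at^3+2t\,(\hat Q+\sigma/\delta)\Big]\Big\}.$$

Van der Corput's lemma, applied on each eigenspace of $\hat Q$, gives for $t>0$

$$\Big\|\int_t^\infty Y\Big\|\le C\min\{h^{1/3},(h/t)^{1/2}\}.$$

This bound has $L^2$ norm $O^*(h^{1/2})$ on the support of $\beta$, and the same holds for $t<0$. Integrating by parts on each half line and using (5), we replace $v(\pm t)$ by $v(0)$ at a cost $O^*(h^{1/2}\varepsilon\rho J)$.

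Finally $\beta$ can be removed. Since $\hat Q\ge0$, the phase is not stationary where $\beta\ne1$. Thus $\int Y=2\pi(h/a)^{1/3}\hat P\,\mathrm{Ai}(s+\hat Q/\Delta)$, with $\hat Q$ restored to the original units. As $\rho h^{1/3}=\hbar^{1/3}$ and $h^{1/6}=L^{-1/4}$, this proves (2).

Equation (2) describes one radius of the pattern. To see that the fringes follow the orbit, take an eigenstate, $\delta=\hbar^{2/3-\nu}$ and bounded $s$. Let $\mathcal H$ be the Husimi density, and let $\mathcal P$ be its integral over a tube of radius $C'\rho$ about the orbit. Averaging a cutoff to the ball along the flow does not change its expectation value, so Egorov's theorem gives $J\le C\mathcal P\le C$. In particular $W=O(\hbar^{1/3-d})$.

Choose a bump $b\ge0$ of unit integral, supported where $\beta=1$, and a cutoff $\chi\geq0$ equal to one near zero. They define a positive measure on the section at $x_\theta$:

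$$\int g\,d\mu_\theta=\rho^{-1}\int b(\tau/\rho)\,\chi(\eta/\rho)\,g(z)\,\mathcal H(X)\,dX. \tag{6}$$

Let $M_\theta$ be the linearized Poincaré map from the section at $x_0$, a point of the arc, to the section at $x_\theta$. If $g$ is a Schwartz function of $z/\hbar^{1/3}$, then

$$\langle u|\mathrm{Op}(g)|u\rangle=\int g\,d\mu_\theta+O(\hbar^{1/3-2\nu}\mathcal P)=\int g\circ M_\theta\,d\mu_0+O(\hbar^{c}\mathcal P). \tag{7}$$

For the first equality, note that $U(t)$ turns $z$ only through an angle $O(\rho)$. By (5), the left side is then the expectation of the test function in (6), up to a relative error $\varepsilon$. The choice of cutoff in $\eta$ is immaterial by ellipticity.

The second equality is Egorov's theorem. The density $\mathcal H$ is negligible beyond a distance $\hbar^{1/2-\nu}$ from the shell. Within that distance, the flow takes $z$ to $M_\theta z+O(\hbar^{1/2-\nu})$ and shifts $\tau$ by $O(|z|+\hbar^{1/2-\nu})$. This gives $c=\nu/2$. In the mirror case the shift has no term linear in $z$, and $c=1/6-\nu$.

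Combining (2) and (7), we find in the mirror case

$$(\pi\hbar)^{d-1}\Delta\,W(x)=\varsigma\int\mathrm{Ai}\!\left(s+\frac{Q(M_\theta z)}{\Delta}\right)d\mu_0(z)+O(\hbar^{1/6-\nu}\mathcal P). \tag{8}$$

One positive measure thus determines the pattern along the whole arc. The fringes have width $\hbar^{2/3}$, while their length is classical. Hyperbolicity makes the leading part of the pattern rigid, even without symmetry.

**(B)** *Let the orbit be hyperbolic. For an eigenstate, let $m$ be the Husimi probability within distance $\hbar^{1/3}$ of the orbit. There is a number $\alpha$, with $|\alpha|\le m+o(1)$, such that along the whole arc and for bounded $s$*

$$(\pi\hbar)^{d-1}W(x)=\frac{\alpha\,\mathrm{Ai}(s)+o(1)}{T\Delta}. \tag{9}$$

*In the mirror case $\alpha=\varsigma m$. For $d=2$, every eigenstate satisfies $m\le\frac13+o(1)$, and the constant $\frac13$ is optimal.*

The function $\mathrm{Ai}(s)/T\Delta$ is Berry's Wigner function for a quantized curve with one degree of freedom [11]. So $\alpha=1$ would be the full pattern of an oscillator state.

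To prove (9), view $\mu_0$ on the scale $\hbar^{1/3}$. Its mass on $|z|\le\rho$ is bounded, and (7) with $\theta=T$ shows that every weak limit is invariant under the monodromy matrix. By Poincaré recurrence, a finite measure invariant under a hyperbolic linear map sits at the origin. Hence, uniformly on the arc,

$$\langle u|\mathrm{Op}(g)|u\rangle\to0\quad\text{whenever } g(0)=0. \tag{10}$$

We may therefore replace $\mathrm{Ai}(s+\hat Q/\Delta)$ in (2) by $\mathrm{Ai}(s)\,e^{-\hat Q/\Delta}$. This gives (9), with

$$\alpha(\theta)=T\langle u|\hat Pe^{-\hat Q/\Delta}|u\rangle .$$

Integrating the test function in (6) along the flow for one period produces a function on the tube that equals $g(0)+o(1)$ near the orbit. For $g(0)=0$, this shows that the probability at distances comparable to $\hbar^{1/3}$ tends to zero. For $g(0)=1$, it then gives $T\int g\,d\mu_0=m+o(1)$. So $|\alpha|\le m+o(1)$, and $\alpha=\varsigma m+o(1)$ in the mirror case.

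We must still show that $\alpha$ does not depend on $\theta$. Write $\hat R$ for the reflection through $x_\theta$, and $H_-=(H-H\circ R)/2=\eta+C+\dots$. In an eigenstate $\langle\hat H_-\hat R\rangle=0$, and therefore

$$\frac{d\langle\hat R\rangle}{d\theta}=-\frac{2i}\hbar\langle\hat\eta\hat R\rangle=\frac{2i}\hbar\langle(\hat H_--\hat\eta)\hat R\rangle .$$

Localize as in (3), replace $v(\pm t)$ by $v(0)$, and keep only $C$. The cost is $O(\rho^2/h^2)$, which is $o(\hbar^{1/3})$ for $\nu<1/12$. Each monomial $\tau^jz^{3-j}$ of $C$ then yields a constant times $\hbar^{1/3}\langle u|(\hat z/\hbar^{1/3})^{3-j}\hat P\,\mathrm{Ai}^{(j)}(\hat Q/\Delta)|u\rangle$. By (10) and the Schwarz inequality, this is $o(\hbar^{1/3})$ unless $j=3$.

The coefficient of $\tau^3$ is $\dot a/6$, and $\int\tau^3e^{ia\tau^3/3\hbar}d\tau=(i\hbar/a)\int e^{ia\tau^3/3\hbar}d\tau$. We conclude that

$$\frac{d\langle\hat R\rangle}{d\theta}=-\frac{\dot a}{3a}\langle\hat R\rangle+o(\hbar^{1/3}).$$

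Since $\alpha$ is proportional to $(a/\hbar)^{1/3}\langle\hat R\rangle$, it is constant up to $o(1)$.

The bound $1/3$ expresses the slow escape from a hyperbolic orbit. The corresponding logarithmic spread of probability is known for integrable systems [12], and our proof adapts the escape functions used in [13]. Let $d=2$ and let $\lambda$ be the Lyapunov exponent.

We first show that the *core*, the tube of radius $r=\hbar^{1/2-2\nu}$, has probability $O(\nu)+o(1)$. Let $B$ map a state to its coherent state amplitudes in the core, so that $\|B\|\le1$. An evolved coherent state differs from its linearized Gaussian evolution by $O(\hbar^{1/2}e^{Ct})$ in norm [14]. Take $t\le c|\ln\hbar|$, with $c$ small and independent of $\nu$.

For an initial point in the core, this Gaussian has overlap $O(e^{-\lambda t/2})$ with every coherent state. Its long axis is transverse to the orbit, so it meets the core within a length $Cr(1+t)$, that is, in at most $\hbar^{-9\nu}$ Planck cells. The whole core has $O(\hbar^{-1/2-6\nu})$ cells. Schur's test, with the Schwarz inequality for the error term, therefore gives

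$$\|Be^{-it\hat H/\hbar}B^*\|\le C\hbar^{-9\nu}e^{-\lambda t/2}+C\hbar^{1/4-3\nu}e^{Ct}.$$

Consider $n\simeq c\lambda/20\nu$ times spaced by $20\nu|\ln\hbar|/\lambda$. The operators $B^*B$ evolved to these times are asymptotically orthogonal, so their sum has norm at most $1+o(1)$. They all have the same expectation in an eigenstate, which is thus at most $1/n+o(1)$.

Outside the core, use Floquet coordinates with $\dot x_u\simeq\lambda x_u$ and $\dot x_s\simeq-\lambda x_s$. Put

$$\ell=\tfrac12\ln(x_u^2+x_s^2),\qquad \varphi=\frac{x_u^2-x_s^2}{x_u^2+x_s^2}.$$

Let $\Psi(\ell)\ge0$ be a smoothed tent function. It rises with slope one from $\ell=(\frac12-\nu)\ln\hbar$ to just beyond $\frac13\ln\hbar$. It then falls with slope $-\gamma$, where $\gamma=\frac12+O(\nu)$, and vanishes at $\nu\ln\hbar$.

Cut off $\varphi\Psi$ to the region $|H-E|\le e^\ell$. This symbol varies on scales $\gg\hbar^{1/2}$, and its commutator with $\hat H$ has zero expectation. Wherever $\mathcal H\Psi$ is not negligible, $\dot\ell=\lambda\varphi$ and $\dot\varphi=2\lambda(1-\varphi^2)$ up to $O(\hbar^{\nu/2})$. Hence

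$$\int\big[\varphi^2\Psi'+2(1-\varphi^2)\Psi\big]\,\mathcal H\,dX=o(1).$$

The bracket is nonnegative in the core, at least $1$ between the core and the distance $\hbar^{1/3}$, and at least $-\gamma$ elsewhere. So $m-O(\nu)\le\gamma(1-m)+o(1)$. Letting $\nu\to0$ gives $m\le\frac13+o(1)$.

The bound is attained by the resonant oscillator

$$H=\tfrac14(q_1^2+p_1^2)+\tfrac12(q_2^2+p_2^2)+g\,\mathrm{Re}\big[(q_1-ip_1)^2(q_2+ip_2)\big].$$

For small $g\neq0$, the bounded part of its shell is convex and the orbit $q_1=p_1=0$ is hyperbolic. The coupling preserves the span of the number states $|2j,N-j\rangle$, where it is tridiagonal with entries proportional to $b_j=\sqrt{(2j+1)(2j+2)(N-j)}$.

For even $N\asymp1/\hbar$ it has a null vector, which is an exact eigenstate. This vector is supported on even $j$, with $c_{j+2}=-c_jb_j/b_{j+1}$. Consequently

$$|c_j|^2\asymp\frac{(1-j/(N+1))^{-1/2}}{(j+1)\ln N},\qquad |c_j|^2\sim\frac{2}{j\ln N}\quad(1\ll j\ll N).$$

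The tube of radius $\hbar^{1/3}$ corresponds to $j\lesssim N^{1/3}$, so $\alpha\to\frac13$. This completes the proof of (B).

A typical chaotic state should have $m\to0$, and its rings must then be sought at a lower order. To describe them we use Berry's random wave model [15], in the mirror case with $d=2$. Take a Schwartz function $f\ge0$ with $\int f=2\pi$, whose Fourier transform is supported in $(-T,T)$. Let

$$\psi=\sum_{\varsigma_n=\varsigma}f\Big(\frac{E_n-E}{\hbar}\Big)^{1/2}g_n\,\psi_n ,$$

where the $\psi_n$ are the true eigenstates and the $g_n$ are independent standard complex Gaussians. Let $\Omega$ be the frequency of $Q$, and put $F=2\pi\hbar^2\Omega\,\varsigma\,W$ and $\kappa=2\hbar\Omega/\Delta$.

**(C)** *For $\hbar^{2/3-\nu}\le\delta\le\hbar^{2/5+\nu}$ and $|\sigma|\le\delta$,*

$$\mathbb E F=\int_s^\infty\!\mathrm{Ai}+O^*(\varepsilon L^{3/4}),\qquad \mathrm{Var}\,F=\kappa\int_s^\infty\!\mathrm{Ai}^2+O^*(\varepsilon\kappa L^{1/2}). \tag{11}$$

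*With probability $1-O(\hbar^\infty)$, simultaneously on the whole collar $|\sigma|\le\hbar^{1/2+\nu}$,*

$$\Big|F-\int_s^\infty\!\mathrm{Ai}\,\Big|\le\hbar^{\nu/2}(1+|s|)^{-3/4}. \tag{12}$$

For $s\to-\infty$ we have

$$\int_s^\infty\mathrm{Ai}\simeq1-\pi^{-1/2}|s|^{-3/4}\cos\!\big(\tfrac23|s|^{3/2}+\tfrac\pi4\big).$$

So (12) resolves about $\hbar^{-1/4+3\nu/2}$ rings in a single realization. They ride on a plateau and are displaced by a quarter period from those in (9). The same profile is known at the edge of a Fermi sea [16].

Since $\int_s^\infty\mathrm{Ai}^2\simeq|s|^{1/2}/\pi$, the ratio of the standard deviation to the ring amplitude is asymptotically

$$4|\sigma|\sqrt{\Omega/a\hbar}.$$

Fluctuations thus overtake the rings at depth $\hbar^{1/2}$, which shows that the exponent $1/4$ is sharp.

To prove (C), discard the negligible terms with $|E_n-E|>\hbar^{1/2}$. Then (A) applies, as an estimate on quadratic forms in the $g_n$. Write $f_\hbar=f((\hat H-E)/\hbar)$ as a Fourier integral of the propagator.

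A ball of radius $r\ge\hbar^{1/2-\nu'}$ near $x_\theta$ leaves itself after a time $Cr$, and it does not return within the range of this integral. By Egorov's theorem, $f_\hbar$ has norm $O(r)$ between cutoffs to the ball. The same holds for the operator that governs $\psi'$.

Taking $r=\rho$ shows that the quadratic form $J$ has norm $O(1)$. Taking $r=\hbar^{1/2-\nu'}$ shows that the mean Husimi density is $O^*(\hbar^{-3/2})$, within a layer of thickness $O^*(\hbar^{1/2})$ about the shell. Hence $J$ has trace $O^*(\delta/\hbar)=O^*(L/\kappa)$, and its Hilbert–Schmidt norm is $O^*(\sqrt{L/\kappa})$. The remainder in (2) therefore contributes $O^*(\varepsilon L^{3/4})$ to the mean of $F$ and $O^*(\varepsilon\kappa^{1/2}L^{1/4})$ to its standard deviation.

We next need the covariance of $u$. Define maps from transverse states to full states by

$$\Phi_l=b(t+l)\,G(t)^{-1}U(t)\,\chi_3(\hat Q).$$

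By (5), $\Phi_0^*\psi=\sqrt\rho\,[u+O(\varepsilon\sqrt J)]$. The calculation that gave (4) also gives $(\hat K-hD_l)\Phi_l=O(\rho^2)$. Duhamel's formula then yields, for bounded $l$,

$$\Phi_0^*\,e^{il\hat K/h}\,\Phi_0=\chi_3(\hat Q)^2\int b(t)\,b(t+l)\,dt+O(\varepsilon).$$

Here $l$ is the time in units of $\rho$. Larger times do not contribute, since there is no return. Integrating over $l$ gives $\Phi_0^*f_\hbar\Phi_0=\rho\,[\chi_3(\hat Q)^2+O(\varepsilon)]$. So $u$ is Gaussian, with covariance $\chi_3(\hat Q)^2+O(\varepsilon)$ in operator norm on the states of parity $\varsigma$.

The mean and variance of the main term of $F$ are now $\kappa\sum\mathrm{Ai}$ and $\kappa^2\sum\mathrm{Ai}^2$, up to the errors in (11). Both sums run over arguments $s+Q_k/\Delta$ spaced by $\kappa$. Replacing them by integrals costs $O(\kappa L^{5/4})$ and $O(\kappa^2L)$. These errors are admissible because $\kappa L^{1/2}\asymp\rho\le\varepsilon$, and (11) follows.

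For (12), take $\delta=\max(|\sigma|,\hbar^{2/3-\nu'})$ with $\nu'$ small. The error in the mean is then $O^*(\hbar^{2\nu}L^{-3/4})$, and the standard deviation is $O^*(\hbar^{\nu}L^{-3/4})$. A Gaussian quadratic form deviates from its mean by $y$ standard deviations with probability at most $Ce^{-cy}$. The derivatives of $F$ are polynomially bounded in $1/\hbar$, so a union bound over a polynomially fine grid proves (12).

The mean in (11) is also a statement about true eigenstates, because $\mathbb EW$ is the sum of the $W_n$ of one parity with weights $f$. This sum has order $\hbar^{-2}$ and the sign $\varsigma$. The two parities cancel at this order, whereas the usual spectral sum has order $\hbar^{-5/3}$ [6]. The leading part of the individual Wigner functions is therefore absent from their spectral average. It also follows that some odd states are negative on the shell, which answers the question of [6] in the negative.

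We now turn to the system studied in [4],

$$H=\tfrac12(p_1^2+p_2^2)+0.05\,q_1^2+\big(q_2-\tfrac12q_1^2\big)^2 ,$$

whose mirror plane $q_1=p_1=0$ contains the vertical orbit. For $x$ in this plane,

$$H(x+\xi)+H(x-\xi)-2H(x)=\xi_{p_1}^2+\xi_{p_2}^2+2\xi_{q_2}^2+(0.1-2q_2)\,\xi_{q_1}^2+\tfrac12\xi_{q_1}^4 .$$

The orbit is thus exposed exactly where $q_2<0.05$, and there $a=4E$ and $\Omega=\sqrt{0.1-2q_2}$. This matches the region, roughly $q_2<0$, in which the individual states were found to be regular.

By (2), the phase of the rings changes from state to state because different transverse modes are populated. By (9), the weight of a strong scar is its probability near the orbit. The comparison with [4] can only be qualitative, since at $\hbar=0.05$ just a few modes enter (2).

Two further facts hold for every eigenstate at all depths. First, write $y=(q_2,p_2)$. The reflection through $(0,y)$ is the product of the mirror and the reflection of the plane, so exactly

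$$W_n(0,y)=\frac{\varsigma_n}{\pi\hbar}\int W_n(z,y)\,dz . \tag{13}$$

The section is the Wigner function of the reduced density matrix, up to a factor. Its overlap with any oscillator ring pattern is therefore proportional to the population of that oscillator level, with the sign of the parity.

Second, (13) restricts the direction of the fringes. A Fourier component of $W_n(0,y)$, localized near $y$ and with fringes parallel to a vector $\xi$, is a matrix element of a cutoff between the translates of $\psi_n$ by $\pm\xi$. By ellipticity it is negligible unless $H(z,y+\xi)=H(z,y-\xi)=E$ for some $z$. Subtracting and adding these equations shows that $\xi$ is orthogonal to $(2q,p_2)$ for some $q$ with

$$-\sqrt{E-p_2^2/2}\le q\le q_2 .$$

So the normal to any fringe lies between the normal to the ring through $y$ and the normal to the left branch of the orbit at the same $p_2$. For $q_2<0$ this range lies within one quadrant, and it closes up on the axis $p_2=0$ and at the orbit. For $q_2>0$ it opens beyond the vertical.

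It was also observed in [4] that the rings survive a nonlinear canonical transformation. Results (A) and (B) do not require the symmetry, and being exposed is an open condition, so they apply to any mildly bent system. What the mirror controls is the signs in (2). Without it, even and odd modes can cancel each other.

Three limitations remain. The ring formula covers a collar whose depth shrinks with $\hbar$; for random waves, (C) shows that the universal rings are lost at depth $\hbar^{1/2}$. We have not proved that true chaotic eigenstates populate the transverse modes as random waves do. Nor have we shown that a chaotic flow possesses eigenstates with $\alpha$ bounded away from zero, since the example that attains $1/3$ is integrable. Any such eigenstate, however, must display the rings (9).
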